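# Joint Sensing and Communication with Moving Targets: A Single-Letter Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter sends data and uses the echoes of its own signal to track a moving target, whose state also governs the communication channel. The capacity-distortion tradeoff of this system is known for independent states. For states with memory, only multi-letter formulas and partial results have been available. We determine the tradeoff in the limit of many channel uses per unit of target time, over all closed-loop encoders and all estimators. The target may be any stationary Gaussian process with a power-law spectral tail, and the channel may depend on it nonlinearly. The answer is a single-letter convex program. Its distortion term is a matrix geometric mean of the inverse Fisher information and the intensity of the motion. The result covers finite-alphabet channels with one receiver and Gaussian multi-antenna broadcast channels with any number of receivers. Sensing gives the transmitter the benefit of perfect channel knowledge, and real-time estimation multiplies the distortion by an explicit constant. We also show that some restriction on the memory is necessary: for general finite-state Markov targets, no algorithm can approximate the smallest achievable distortion.

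## I. Introduction

A base station that also serves as a radar observes objects that move little from one symbol to the next. This has two effects. Each estimate can combine many echoes, and past echoes tell the transmitter where to aim its next signal.

Ahmadipour, Kobayashi, Wigger and Caire [1], building on [2], found the capacity-distortion tradeoff for independent and identically distributed (i.i.d.) states. Neither effect occurs in their single-receiver model: the best estimator works symbol by symbol, and the encoder can ignore the echo. They left channels with memory as an open problem, and suggested that the two tasks should conflict less there.

Later work gave information-spectrum and multi-letter formulas [3], [4], and studied open-loop strategies for Markov states [5]. The closest work is that of Bakhshizadeh Mohajer, Barletta, Dytso and Caire [6]. They formulate the tracking of a Gauss–Markov target as a control problem. In a large-block regime, they derive an outer bound in terms of transmit covariances and the posterior Cramér–Rao bound. For a parameter that does not move, Seo [7] and Yılmaz, Lampel, Joudeh and Caire [8] characterize the tradeoff between rate and asymptotic mean-squared error. Tradeoffs between rate and the Cramér–Rao bound are studied in [9], [10].

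We prove matching inner and outer bounds for moving targets, in terms of the actual mean-squared error. Suppose that the spectrum of the target decays as $Q|\omega|^{-2\nu}$, and that there are $N$ channel uses per unit of target time. The error then scales as $N^{-(1-1/2\nu)}D$. As $N\to\infty$, the achievable pairs are described by

$$
R\le I(X;Y\mid S),\qquad D\ge \kappa\,\mathbb E\operatorname{tr}\Big[J^{-1}\big(J^{1/2}QJ^{1/2}\big)^{1/2\nu}\Big].
$$

Here the input law $P_{X|S}$ may depend on the state, $J$ is the resulting Fisher information of the echo at state $S$, and $\kappa$ is an explicit constant. We do not determine the tradeoff at finite $N$.

The estimation arguments use classical ideas: the van Trees inequality [11], Wiener filtering [14], and Le Cam's one-step correction of a coarse estimate. Related sharp constants are known in small-noise filtering [12] and in nonparametric regression [13]. Here the bound must hold for encoders that react arbitrarily to the echo. It must also be attained while the same inputs carry data at full rate.

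### A. Contributions

1. Theorem 1 characterizes the limiting capacity-distortion-cost region for one receiver, with either block-end or real-time estimation. The region is the same whether or not the receiver knows the states.
2. Theorem 2 characterizes the region for the Gaussian multi-antenna broadcast channel with any number of receivers.
3. Corollaries 1 and 2 give the price of real-time estimation and the communication gain from sensing. Example 1 shows that memory removes the conflict found in the Gaussian example of [1], but creates a different one.
4. Proposition 1 shows that the problem has no computable solution for general Markov states.

### B. Organization

Section II treats one receiver and Section III treats several. Section IV concludes. The proofs are in the appendices.

### C. Notation

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_a$ for the $L^a$ norm of a random variable, and $\preceq$ for the positive semidefinite order. Fourier transforms are $\hat w(u)=\int w(\tau)e^{\mathrm iu\tau}d\tau$. Rates are in bits. The constant $C$ may change from line to line.

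## II. A Single Receiver

### A. System Model

*Target.* Let $\{\Theta(t)\}_{t\in\mathbb R}$ be a zero-mean stationary Gaussian process in $\mathbb R^d$. It has a nonsingular covariance matrix and a spectral density $f$:

$$
\mathbb E[\Theta(t)\Theta(t')^{\mathsf T}]=\frac1{2\pi}\int e^{\mathrm i\omega(t-t')}f(\omega)\,d\omega .
$$

We assume that, for some $\nu>1/2$ and some real matrix $Q\succeq0$,

$$
\lim_{|\omega|\to\infty}|\omega|^{2\nu}f(\omega)=Q. \tag{1}
$$

This includes every stable linear state-space model driven by white noise and having nonsingular covariance. The Ornstein–Uhlenbeck process has $\nu=1$. Put $\gamma=1-1/(2\nu)$.

The state space $\mathcal S$ is $\mathbb R^d$ or, for angular parameters, the torus $\mathbb R^d/\mathbb Z^d$. The state at channel use $i$ is the image $S_i\in\mathcal S$ of $\Theta_i=\Theta(i/N)$. We write $s\ominus s'$ for a shortest representative of $s-s'$, and $|s-s'|$ for its length. The symbol $S$ denotes a random variable with the law of $S_i$.

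*Channel.* Given $(X_i,S_i)$, the output $Y_i$ and the echo $Z_i$ are drawn from a fixed law, independently of the past and of the rest of the target's path. Let $p(z|x,s)$ be the density of the echo. Its score and Fisher information are

$$
\psi(z|x,s)=\nabla_s\ln p(z|x,s),\qquad J(x,s)=\mathbb E[\psi\psi^{\mathsf T}\mid X=x,S=s].
$$

We consider two classes of channels.

- **Finite channels.** The alphabets are finite, $\mathcal S$ is the torus, and the input cost $b(x)\ge0$ is arbitrary. The law of $Y$ is continuous in $s$. The law $p(z|x,s)$ is positive and twice continuously differentiable in $s$. The map $s\mapsto(p(z|x,s))_{x,z}$ is injective, and $\sum_xJ(x,s)\succ0$ for every $s$.
- **Gaussian channels.** The input is a real vector, $b(x)=|x|^2$, and
$$
Y_i=H(S_i)X_i+V_{1,i},\qquad Z_i=G(S_i)X_i+V_{0,i}.
$$
The two noise vectors are standard Gaussian and may be correlated with each other. The matrix $H$ is Lipschitz. The matrix $G$ has bounded continuous first and second derivatives, and $|G(s)-G(s')|\ge c|s-s'|$ for some $c>0$. Complex channels are included through their real representations.

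In both classes, the last assumption says that some inputs can identify the state.

*Codes.* The message $W$ is uniform and independent of the target. The input $X_i$ is a function of $(W,Z^{i-1})$. The receiver decodes from $Y^n$, or from $(Y^n,S^n)$ if it knows the states. A *block-end* estimate $\hat S_i$ is a function of $(X^n,Z^n)$, as in [1]. A *real-time* estimate is a function of $(X^i,Z^i)$.

**Definition 1.** Fix $N$. A triple $(R,D,B)$ is achievable if there are codes of rate $R$ and length $n\to\infty$ whose error probability vanishes and which satisfy

$$
\varlimsup_{n}\frac1n\sum_{i=1}^n\mathbb E|S_i-\hat S_i|^2\le N^{-\gamma}D,\qquad
\varlimsup_{n}\frac1n\sum_{i=1}^n\mathbb E\,b(X_i)\le B .
$$

The region $\mathcal{CD}_N$ is the closure of the set of achievable triples.

We write $\mathcal{CD}_N\to\mathcal{CD}$ if both of the following hold. Every point of $\mathcal{CD}$ is a limit of points of $\mathcal{CD}_N$. Every finite subsequential limit of points of $\mathcal{CD}_N$ lies in $\mathcal{CD}$.

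### B. Capacity-Distortion-Cost Tradeoff

We first explain why we do not seek a formula for arbitrary memory.

**Proposition 1.** *Consider the model of [1] with binary inputs and Hamming distortion on one bit of the state. Replace the i.i.d. states by an irreducible aperiodic finite-state Markov chain that the inputs do not affect. No algorithm, given the rational transition probabilities and the channel, approximates the infimum of achievable distortions to within a fixed constant smaller than $1/4$. This holds for both kinds of estimator.*

*Proof:* See Appendix A. ∎

We return to the model of Section II-A. Define

$$
\begin{aligned}
&\mathcal I=\mathbb R, &&\kappa=\frac1{2\nu\sin(\pi/2\nu)} &&\text{for block-end estimation},\\
&\mathcal I=(-\infty,0), &&\kappa=\frac1{\sin(\pi/2\nu)} &&\text{for real-time estimation}.
\end{aligned}
$$

For $J\succ0$, define the *tracking cost*

$$
\Psi(J)=\kappa\operatorname{tr}\Big[J^{-1}\big(J^{1/2}QJ^{1/2}\big)^{1/2\nu}\Big]. \tag{2}
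$$

For singular $J\succeq0$, put $\Psi(J)=\lim_{\epsilon\downarrow0}\Psi(J+\epsilon I)$, which may be infinite. In one dimension, $\Psi(J)=\kappa Q^{1/2\nu}J^{-\gamma}$.

The function $\Psi$ has two variational forms. One gives the estimator and the other gives the converse. Let $\mathcal K$ be the set of smooth real $d\times d$ kernels $\Gamma$, compactly supported in $\mathcal I$, with $I-\hat\Gamma(u)=O(|u|^{\lceil\nu\rceil})$ near zero. Let $\mathcal W$ be the set of real $d\times d$ functions $w$ whose transform is smooth and compactly supported in $\mathbb R\setminus\{0\}$. Define

$$
\langle\alpha,\alpha'\rangle_Q=\frac1{2\pi}\int\frac{\operatorname{tr}(\alpha Q\alpha'^*)}{|u|^{2\nu}}du,\qquad
\varphi_w(\tau)=\frac1{2\pi}\int\frac{\hat w(u)Q}{|u|^{2\nu}}e^{-\mathrm iu\tau}du,
$$

$$
\begin{aligned}
\overline\Psi(\Gamma,J)&=\|I-\hat\Gamma\|_Q^2+\int\operatorname{tr}(\Gamma J^{-1}\Gamma^{\mathsf T}),\\
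\underline\Psi(w,J)&=2\operatorname{tr}\varphi_w(0)-\|\hat w\|_Q^2-\int_{\mathcal I}\operatorname{tr}(\varphi_wJ\varphi_w^{\mathsf T}).
\end{aligned}
$$

**Lemma 1.** *For $J\succ0$,*

$$
\inf_{\Gamma\in\mathcal K}\overline\Psi(\Gamma,J)=\Psi(J)=\sup_{w\in\mathcal W}\underline\Psi(w,J).
$$

*The second equality holds for all $J\succeq0$. In particular, $\Psi$ is convex and nonincreasing.*

*Proof:* See Appendix B. ∎

An *input profile* $P$ is a probability distribution on the inputs of a finite channel, or a second-moment matrix $P\succeq0$ for a Gaussian channel. The averages $J(P,s)$ and $b(P)$ of $J(X,s)$ and $b(X)$ are linear in $P$. For a finite channel, let $\mathsf C(P,s)$ be $I(X;Y\mid S=s)$ with $X\sim P$. For a Gaussian channel, let

$$
\mathsf C(P,s)=\tfrac12\log\det\big(I+H(s)PH(s)^{\mathsf T}\big).
$$

**Theorem 1.** *As $N\to\infty$, $\mathcal{CD}_N$ converges to the closure of the set of nonnegative triples $(R,D,B)$ that satisfy*

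$$
R\le\mathbb E\,\mathsf C(P(S),S),\qquad
D\ge\mathbb E\,\Psi\big(J(P(S),S)\big),\qquad
B\ge\mathbb E\,b(P(S)) \tag{3}
$$

*for some measurable profile $P(\cdot)$. This holds for both kinds of estimator, and whether or not the receiver knows the states.*

*Proof:* See Appendices C–E. ∎

The region is convex. Boundary points are obtained by maximizing, separately for each $s$, the concave function

$$
P\mapsto\mathsf C(P,s)-\alpha\Psi(J(P,s))-\lambda b(P),\qquad \alpha,\lambda\ge0 .
$$

The optimal scheme has a simple structure. A few pilots locate the target coarsely, and this location selects the input profile. The echoes of the data symbols then refine the location through one linear filter.

**Corollary 1.** *At every rate and cost, the limiting distortion with real-time estimation is exactly $2\nu$ times the limiting distortion with block-end estimation.*

*Proof:* The two regions in (3) differ only in $\kappa$. ∎

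### C. Examples

*Example 1: Gaussian fading channel.* We add memory to Example 2 of [1]. Let $Y=SX+V_1$ and $Z=Y+V_{\rm fb}$, with independent unit-variance noises. Let $\Theta$ be the Ornstein–Uhlenbeck process with $f(\omega)=2/(1+\omega^2)$. Then $\nu=1$, $Q=2$ and $J(P,s)=P/2$. With block-end estimation, (3) becomes

$$
R\le\tfrac12\mathbb E\log\big(1+S^2P(S)\big),\qquad D\ge\mathbb E\big[P(S)^{-1/2}\big],\qquad \mathbb E P(S)\le B .
$$

By Jensen's inequality, the smallest distortion is $B^{-1/2}$, attained by $P\equiv B$. The rate at that point is the full capacity without feedback, $\frac12\mathbb E\log(1+S^2B)$. In [1], minimum distortion is attained by binary signaling, which carries at most one bit. Memory removes that conflict.

A different conflict appears at higher rates. The rate can approach the water-filling capacity, which normally requires the transmitter to know the state. By strict concavity, $P(S)$ must then converge in probability to the water-filling solution. That solution switches the transmitter off in deep fades, so Fatou's lemma gives $D\to\infty$. Unlike the i.i.d. tradeoff, this one does not saturate at a finite distortion.

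*Example 2: Tracking a response matrix.* Let $Z=SX+V_0$, where $S$ is a matrix with $a$ rows, and let $Q=qI$. Let $H$ be fixed. Then $J(P,s)=I_a\otimes P$. By convexity, a constant profile is optimal, and

$$
R\le\tfrac12\log\det(I+HPH^{\mathsf T}),\qquad D\ge\kappa\,a\,q^{1/2\nu}\operatorname{tr}P^{-\gamma},\qquad \operatorname{tr}P\le B .
$$

The Cramér–Rao criterion for a static target is $\operatorname{tr}P^{-1}$ [10]. Motion changes the exponent, and hence the optimal power allocation. Only the covariance of the input matters, so the tradeoff between deterministic and random waveforms found in [9] is absent from this limit.

## III. Multiple Receivers

### A. System Model

We extend the Gaussian channel to $K\ge2$ receivers:

$$
Y_{k,i}=H_k(S_i)X_i+V_{k,i},\quad k=1,\dots,K,\qquad Z_i=G(S_i)X_i+V_{0,i}.
$$

Each $H_k$ is Lipschitz, and $G$ is as before. All noise vectors are standard Gaussian. The echo noise $V_0$ is independent of $(V_1,\dots,V_K)$, as it is when the radar has its own receiver. The state may contain the positions of all users and of other targets.

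Receiver $k$ wants its own message $W_k$, and the messages are independent. Definition 1 applies with a rate vector $\mathbf R=(R_1,\dots,R_K)$.

### B. Capacity-Distortion-Cost Region

Let $\mathcal C(P,s)$ be the capacity region of the broadcast channel with fixed matrices $H_k(s)$ under the covariance constraint $P$. By Weingarten, Steinberg and Shamai [15], it is the dirty-paper region. That is the convex hull of the nonnegative vectors satisfying

$$
R_{\sigma(k)}\le\frac12\log\frac{\det\big(I+H_{\sigma(k)}(s)(P_1+\dots+P_k)H_{\sigma(k)}(s)^{\mathsf T}\big)}{\det\big(I+H_{\sigma(k)}(s)(P_1+\dots+P_{k-1})H_{\sigma(k)}(s)^{\mathsf T}\big)} \tag{4}
$$

for some permutation $\sigma$ and matrices $P_k\succeq0$ with $\sum_kP_k\preceq P$. For a probability vector $\mu$, put $\mathsf C_\mu(P,s)=\max\{\mu\cdot\mathbf R:\mathbf R\in\mathcal C(P,s)\}$.

**Theorem 2.** *As $N\to\infty$, $\mathcal{CD}_N$ converges to the closure of the set of nonnegative $(\mathbf R,D,B)$ for which some measurable $P(\cdot)\succeq0$ satisfies*

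$$
\mu\cdot\mathbf R\le\mathbb E\,\mathsf C_\mu(P(S),S)\ \text{ for all }\mu,\qquad
D\ge\mathbb E\,\Psi\big(J(P(S),S)\big),\qquad
B\ge\mathbb E\operatorname{tr}P(S). \tag{5}
$$

*This holds for both kinds of estimator, and whether or not the receivers know the states.*

*Proof:* See Appendices C–E. ∎

Let $P_0$ be the isotropic covariance with unit trace. The assumption on $G$ gives $J(P_0,s)\succeq c_0I$ for some $c_0>0$.

**Corollary 2.** *Let $0<\alpha<1$. Every rate vector satisfying the rate constraints of (5) at power $(1-\alpha)B$ is compatible, at power $B$, with distortion $(\alpha Bc_0)^{-\gamma}\Psi(I)$.*

*Proof:* Add $\alpha BP_0$ to $P(s)$, and use the monotonicity of $\mathsf C_\mu$ and $\Psi$. ∎

The rate constraints in (5) are those of a system in which every terminal knows the state. Monostatic sensing therefore recovers that whole capacity region, with no feedback from the users. With i.i.d. states, by contrast, the sensed state is always outdated and in general gives a smaller gain [19].

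## IV. Conclusion

For slowly moving Gaussian targets, the closed-loop tradeoff between sensing and communication is single-letter. The waveform matters through its law at each target state. The correct sensing criterion is the tracking cost (2), which differs from the Cramér–Rao bound.

The rate of convergence in $N$ remains open. So do targets with non-Gaussian dynamics, and echoes so weak that the target cannot be located within its own time scale.

## Appendix A: Proof of Proposition 1

Let $v$ be the supremum of the acceptance probabilities of a probabilistic finite automaton over all words. For each fixed $\epsilon\in(0,1/2)$, it is undecidable whether $v>1-\epsilon$ or $v\le\epsilon$, even when one of the two is promised [17]. Elkouss and Pérez-García [18] applied such results to channels whose state is driven by the input. Here the input may only choose what to observe.

Let $A_i$ be i.i.d. and uniform on the automaton's letters together with a reset symbol. Let $q_i$ be the automaton's state after reading $A_i$. Put $E_i=0$ if $q_{i-1}$ is accepting, and let $E_i$ be a fresh fair bit otherwise. Let $B_i$ be i.i.d. fair bits, independent of all these variables. The state is

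$$
S_i=(A_i,\,q_i,\,E_i,\,B_i,\,B_i\oplus B_{i-1}).
$$

Because of the reset, this chain is irreducible and aperiodic on its recurrent class. We start it in stationarity. The echo is $(A_i,B_i\oplus B_{i-1})$ when $X_i=0$, and $(A_i,B_i\oplus E_i)$ when $X_i=1$. The bit to be estimated is $B_i$.

Fix a word with acceptance probability $a$. Send zeros until this word appears just after a reset, send a single one, and then send zeros forever. From then on, the transmitter knows every $B_i$ in real time up to one common error bit, which equals one with probability $(1-a)/2$. So distortions arbitrarily close to $(1-v)/2$ are achievable.

Conversely, reveal all letters to the estimator. Each echo bit contains the fresh bit $B_i$. Hence, for any encoder, the echo bits are independent of $B_0$ and of all $E_j$, given the letters and the message. Moreover, $B_i$ equals a known bit plus $E_j$, where $j\le i$ is the last time with $X_j=1$. If there is no such time, it equals a known bit plus $B_0$. The error probability is therefore at least $(1-v)/2$.

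The infimum is thus $(1-v)/2$, and the claim follows by taking $\epsilon$ small. ∎

## Appendix B: Proof of Lemma 1

Parseval's identity gives, for $\Gamma\in\mathcal K$ and $w\in\mathcal W$,

$$
\operatorname{tr}\varphi_w(0)=\langle\hat w,I-\hat\Gamma\rangle_Q+\int_{\mathcal I}\operatorname{tr}(\varphi_w\Gamma^{\mathsf T}).
$$

Completing the squares,

$$
\overline\Psi(\Gamma,J)-\underline\Psi(w,J)=\|I-\hat\Gamma-\hat w\|_Q^2+\int_{\mathcal I}\big|\Gamma J^{-1/2}-\varphi_wJ^{1/2}\big|^2\ge0 . \tag{6}
$$

*1) The scalar case has no duality gap.* Let $d=1$, $J=1$ and $Q=q>0$. Fix a smooth $\rho$, compactly supported in $\mathcal I$, with $\int\rho=1$. The kernel with transform $1-(1-\hat\rho)^{\lceil\nu\rceil}$ shows that $\mathcal K$ is nonempty.

Consider the real Hilbert space of pairs $(\alpha,h)$, where $\alpha(-u)=\overline{\alpha(u)}$, with squared norm $\|\alpha\|_Q^2+\int_{\mathcal I}h^2$. The right side of (6) is the squared distance between $(1-\hat\Gamma,\Gamma)$ and $(\hat w,\varphi_w)$. Points of the first kind form a translate of the subspace

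$$
\mathcal T=\{(-\hat h,h):h\in C_c^\infty(\mathcal I),\ \hat h(u)=O(|u|^{\lceil\nu\rceil})\}.
$$

Points of the second kind form a subspace $\mathcal B$. It suffices to prove $\mathcal B^\perp\subseteq\overline{\mathcal T}$, since then $\mathcal T+\mathcal B$ is dense.

If $(\alpha,h)\perp\mathcal B$, then $\langle\hat w,\alpha+\hat h\rangle_Q=0$ for all $w$, so $\alpha=-\hat h$. Multiply $\hat h$ by $(1-\hat\rho(u/\delta))^{\lceil\nu\rceil}$. This keeps the support of $h$ in $\mathcal I$. By dominated convergence, the resulting pair tends to $(-\hat h,h)$ as $\delta\to0$.

For fixed $\delta$, this multiplication maps $L^2(\mathcal I)$ boundedly into our Hilbert space, and it maps $C_c^\infty(\mathcal I)$ into $\mathcal T$. Approximating $h$ in $L^2(\mathcal I)$ by smooth functions proves the inclusion.

*2) The scalar value.* Consider a stationary Gaussian signal with spectrum $f_\epsilon(u)=q(\epsilon^2+u^2)^{-\nu}$ in unit white noise. Its noncausal and causal minimum mean-squared errors are, respectively [11], [14],

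$$
m_\epsilon=\frac1{2\pi}\int\frac{f_\epsilon}{1+f_\epsilon}\qquad\text{and}\qquad m_\epsilon=\frac1{2\pi}\int\ln(1+f_\epsilon).
$$

Since $f_\epsilon\le q|u|^{-2\nu}$, using $\Gamma$ as a filter gives $m_\epsilon\le\overline\Psi(\Gamma,1)$. Identity (6) also holds with the weight $f_\epsilon$, for every smooth compactly supported filter. Hence $m_\epsilon$ is at least the corresponding version of $\underline\Psi(w,1)$, which tends to $\underline\Psi(w,1)$ as $\epsilon\to0$.

By part 1, the common value is $\lim_{\epsilon\to0}m_\epsilon=\kappa q^{1/2\nu}$. If $q=0$, the value is zero, as is seen by dilating $\Gamma$ and taking $w=0$.

*3) The matrix case.* Write $J^{1/2}QJ^{1/2}=O\operatorname{diag}(q_l)O^{\mathsf T}$ with $O$ orthogonal. Let $A=J^{-1/2}O$ have columns $a_l$. Take

$$
\Gamma=A\operatorname{diag}(\Gamma_l)A^{-1},\qquad w=A\operatorname{diag}(w_l)A^{-1}.
$$

Each functional becomes the sum of its scalar versions, weighted by $|a_l|^2$. Both can therefore be brought arbitrarily close to $\kappa\sum_l|a_l|^2q_l^{1/2\nu}=\Psi(J)$. Together with (6), this proves the equalities.

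Finally, $\underline\Psi(w,J)$ is affine and nonincreasing in $J$. Interchanging the suprema over $w$ and $\epsilon$ gives the singular case. ∎

## Appendix C: Reduction to Finitely Many Cells

We prove Theorems 1 and 2 together. For $K=1$, put $\mathcal C(P,s)=[0,\mathsf C(P,s)]$. Let $\mathcal{CD}$ be the region claimed in the theorems.

The *pilot sequence* lists all input letters of a finite channel, or all coordinate unit vectors of a Gaussian channel. Let $p$ be its length and $P_0$ its average profile. Our assumptions give

$$
J(P_0,s)\succeq c_0I,\qquad |J(x,s)|\le C(1+b(x)),\qquad |J(x,s)-J(x,s')|\le C(1+b(x))|s-s'|. \tag{7}
$$

The function $\mathsf C_\mu(P,s)$ is concave in $P$ by time sharing. On compact sets of states, $\mathsf C_\mu(P,s)/(1+b(P))$ is continuous in $s$, uniformly in $P$ and $\mu$. For finite channels this follows from compactness. For Gaussian channels, each log-determinant in (4) changes by at most $C|H^{\mathsf T}H-H'^{\mathsf T}H'|\operatorname{tr}P$ when $H$ is replaced by $H'$.

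We also use the following consequence of convex separation. Let $\mathcal A\subset\mathbb R_+^K$ be compact, convex and closed under lowering coordinates. Then

$$
\mu\cdot\mathbf R\le\max_{\mathbf R'\in\mathcal A}\mu\cdot\mathbf R'+a\ \text{ for all }\mu\quad\Longrightarrow\quad(\mathbf R-a\mathbf 1)^+\in\mathcal A. \tag{8}
$$

A *simple design* partitions $\mathcal S$ into bounded cells $c=1,\dots,L$ and a remainder cell $c=0$, all with null boundaries. Write $\pi_c=\Pr(S\in c)$. The design assigns to each cell a profile $P_c$, a matrix $J_c\succ0$ and a rate vector $\mathbf R_c$, such that

$$
J_c\preceq J(P_c,s),\qquad \mathbf R_c\in\mathcal C(P_c,s)\qquad\text{for all $s$ in the closure of the cell}.
$$

The remainder cell has $P_0$, $J_0=c_0I$ and $\mathbf R_0=0$. The *performance* of the design is

$$
\Big(\sum_c\pi_c\mathbf R_c,\ \sum_c\pi_c\Psi(J_c),\ \sum_c\pi_cb(P_c)\Big),
$$

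which belongs to $\mathcal{CD}$.

**Lemma 2.** *Fix $\bar B<\infty$ and $\epsilon\in(0,1/2)$. There are a partition into cubes and a remainder, and a number $\eta>0$, with the following property.*

*Let $P$ be any random profile, jointly distributed with $S$, with $\mathbb E\,b(P)\le\bar B$. Suppose that $\mu\cdot\mathbf R\le\mathbb E\,\mathsf C_\mu(P,S)$ for all $\mu$. Put $\bar J_c=\mathbb E[J(P,S)\mid S\in c]$. Then some simple design on this partition has performance $(\mathbf R',D',B')$ with*

$$
\mathbf R'\ge(1-\epsilon)\mathbf R-C\epsilon\mathbf 1,\qquad
B'\le\mathbb E\,b(P)+C\epsilon,\qquad
D'\le(1-\epsilon)^{-\gamma}\sum_{c\ge1}\pi_c\Psi(\bar J_c+\eta I)+\epsilon .
$$

*The constant $C$ depends only on $\bar B$ and the channel.*

*Proof:* On the torus, take the remainder empty. On $\mathbb R^d$, we have

$$
\mathsf C_\mu(P,S)\le C\big(1+\log(1+|S|)+\log(1+b(P))\big),
$$

so its second moment is bounded uniformly over the admissible $P$. By the Cauchy–Schwarz inequality, we can take the remainder outside a cube so large that $\pi_0$, $\pi_0\Psi(c_0I)$ and $\mathbb E[1\{S\in0\}\mathsf C_\mu(P,S)]$ are all at most $\epsilon$.

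Define $P^+=(1-\epsilon)P+\epsilon P_0$ for finite channels, and $P^+=(1-\epsilon)P+\epsilon(1+b(P))P_0$ for Gaussian channels. For some $\eta>0$, every profile satisfies

$$
\begin{gathered}
J(P^+,s)\succeq(1-\epsilon)J(P,s)+2\eta(1+b(P))I,\\
\mathcal C(P^+,s)\supseteq(1-\epsilon)\mathcal C(P,s),\qquad b(P^+)\le b(P)+C\epsilon(1+b(P)).
\end{gathered}
$$

Choose the cubes so small that, within each closed cube, $J(P,\cdot)$ varies by at most $\eta(1+b(P))$ and $\mathsf C_\mu(P,\cdot)$ varies by at most $\epsilon(1+b(P))$.

Let $\bar P_c=\mathbb E[P\mid S\in c]$, and set

$$
P_c=\bar P_c^+,\qquad J_c=(1-\epsilon)(\bar J_c+\eta I).
$$

Then $J_c\preceq J(P_c,s)$ throughout the cell. The bounds on $B'$ and $D'$ follow, since $\Psi$ is homogeneous of degree $-\gamma$.

Pick a point $s_c$ in each cube. Concavity gives

$$
\mu\cdot\mathbf R\le\sum_{c\ge1}\pi_c\mathsf C_\mu(\bar P_c,s_c)+\epsilon(2+\bar B).
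$$

By (8), $(\mathbf R-\epsilon(2+\bar B)\mathbf 1)^+=\sum_c\pi_c\mathbf R'_c$ for some $\mathbf R'_c\in\mathcal C(\bar P_c,s_c)$. Applying (8) again shows that

$$
\mathbf R_c=(1-\epsilon)\big(\mathbf R'_c-\epsilon(1+b(\bar P_c))\mathbf 1\big)^+
$$

lies in $\mathcal C(P_c,s)$ throughout the cell. This gives the bound on $\mathbf R'$. ∎

We end with notation for the remaining proofs. Put

$$
r=N^{-\gamma/2},\qquad \Omega=N^{1/2\nu},\qquad\text{so that}\qquad r^2=\Omega/N=\Omega^{1-2\nu}.
$$

Fix $\beta$ with $\gamma/2<\beta<\min\{1,\nu-1/2\}$. By (1), $\int|\omega|^{2\beta}\operatorname{tr}f<\infty$. Gaussianity then gives, for every finite $a$,

$$
\|\Theta(t)-\Theta(t')\|_a\le C_a|t-t'|^\beta. \tag{9}
$$

Suppose that $\xi$ is jointly Gaussian with $\Theta(t)$, that $\|\xi\|_2=O(r)$, and that $\mathbb E[\xi\Theta(t)^{\mathsf T}]=o(r)$. Regressing $\xi$ on $\Theta(t)$ gives

$$
\mathbb E\big[1\{\Theta(t)\in c\}|\xi|^2\big]=\pi_c\,\mathbb E|\xi|^2+o(r^2). \tag{10}
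$$

On the torus, membership in a cell is understood modulo $\mathbb Z^d$.

## Appendix D: Converse Proof of Theorems 1 and 2

Let $(\mathbf R,D,B)$ be a subsequential limit of points of $\mathcal{CD}_N$. For each such $N$, choose a code long enough that its rates, normalized distortion and cost are within $o(1)$ of these bounds, and its error probability is $o(1)$. Give $S^n$ to the receivers. Fix $\epsilon$, and take the partition of Lemma 2 with $\bar B=B+1$.

### 1) Rates

We construct random profiles $P_i$ such that

$$
\mu\cdot\mathbf R\le\frac1n\sum_i\mathbb E\,\mathsf C_\mu(P_i,S_i)+o(1). \tag{11}
$$

For $K=1$, let $P_i$ be the conditional profile of $X_i$ given $S_i$. Fano's inequality and the bound $I(W;Y^n|S^n)\le\sum_iI(X_i;Y_i|S_i)$ prove (11).

For $K\ge2$, condition on $(S^n,V_0^n)$, and let $P_i$ be the conditional second moment of $X_i$. Under this conditioning, $X^n$ is a function of the messages, and the receivers' noises keep their law. By Fano's inequality it suffices to show, for each value of the conditioning variables, that

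$$
\sum_k\mu_kI(W_k;Y_k^n)\le\sum_i\mathsf C_\mu(P_i,s_i). \tag{12}
$$

Regard the $n$ uses as one use of a block-diagonal broadcast channel. Fix matrices $\Lambda_i\succ0$, and constrain the weighted power by $\sum_i\operatorname{tr}(\Lambda_iP_i)$. The rates $I(W_k;Y_k^n)$ are achievable under this constraint with independent random codebooks. A linear change of input makes it a sum-power constraint.

Under a sum-power constraint, the capacity region equals that of the dual multiple-access channel [15], [16]. In that channel, replacing each input covariance by its block-diagonal part preserves the power. By Fischer's determinant inequality, it does not decrease any rate bound. The weighted sum rate therefore splits over the blocks. Applying duality within each block gives matrices $P_i'\succeq0$ with

$$
\sum_k\mu_kI(W_k;Y_k^n)\le\sum_i\mathsf C_\mu(P_i',s_i),\qquad \sum_i\operatorname{tr}\big(\Lambda_i(P_i'-P_i)\big)\le0 .
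$$

Now take $\Lambda_i$ to be a supergradient at $P_i+\delta I$ of the concave function $F_i(P)=\mathsf C_\mu(P,s_i)+\delta\operatorname{tr}P$. Monotonicity gives $\Lambda_i\succeq\delta I$. The supergradient inequality gives $\sum_iF_i(P'_i)\le\sum_iF_i(P_i+\delta I)$. Letting $\delta\to0$ proves (12).

We will apply Lemma 2 to $(P_i,S_i)$ with $i$ uniform. In both cases,

$$
\bar J_c=\frac1n\sum_j\mathbb E[J(X_j,S_j)\mid S_j\in c].
$$

These matrices are bounded, by (7). Pass to a subsequence on which $\bar J_c\to J_c^\infty$ for each $c\ge1$.

### 2) Distortion

We prove

$$
D\ge\sum_{c\ge1}\pi_c\Psi(J_c^\infty). \tag{13}
$$

For each cube, fix $w_c\in\mathcal W$ and a smooth function $\chi_c$ with values in $[0,1]$ and compact support in the interior of the cube. Fix also $\tau_0>0$. We first work with one cube and one time $i$, and omit the index $c$. All error terms are uniform in $i$.

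*Test variable.* Define

$$
\xi=\int\Omega\,w\big(\Omega(t-i/N)\big)\Theta(t)\,dt,\qquad \Phi_l=\mathbb E[\xi\Theta_{i+l}^{\mathsf T}].
$$

The spectral representation gives $\Phi_l=r^2\varphi_N(lr^2)$, where

$$
\varphi_N(\tau)=\frac1{2\pi}\int\hat w(u)\,\Omega^{2\nu}f(\Omega u)\,e^{-\mathrm iu\tau}du .
$$

By (1), $\Omega^{2\nu}f(\Omega u)\to Q|u|^{-2\nu}$ uniformly on the support of $\hat w$. The function $\varphi_N-\varphi_w$ is band-limited, so the sampling theorem identifies its sampled energy with its $L^2$ energy. Consequently,

$$
\mathbb E|\xi|^2=r^2\big(\|\hat w\|_Q^2+o(1)\big),\qquad
\Phi_0=r^2\big(\varphi_w(0)+o(1)\big),\qquad
\sum_l|\Phi_l-r^2\varphi_w(lr^2)|^2=o(r^2). \tag{14}
$$

*Localization.* An encoder may spend much of its power on rare paths that leave the cell quickly. We exclude those paths with the cutoff

$$
\chi^*=\chi(S_i)\prod_{\substack{1\le j\le n\\ |j-i|\le\tau_0/r^2}}\tilde\chi(\Theta_j-\Theta_i).
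$$

Here $\tilde\chi$ is smooth, takes values in $[0,1]$, and equals one near zero. Its support is so small that $\chi^*\ne0$ forces $S_j\in c$ for every $j$ in the product.

The window has length $2\tau_0/\Omega$ in target time. By (9) and a union bound, the product is locally equal to one, except on an event whose probability decays faster than every power of $N$. On that event its gradient is polynomially bounded. Hence

$$
\mathbb E\chi^*=\mathbb E\chi(S)+o(1),\qquad
\Big\|\sum_j\Phi_{j-i}\nabla_j\chi^*\Big\|_2=o(r), \tag{15}
$$

where $\nabla_j$ is the gradient with respect to $\Theta_j$.

*Integration by parts.* Let $g$ be the vector with coordinates

$$
g_a=\frac{\sin\big(2\pi(S_i-\hat S_i)_a\big)}{2\pi}.
$$

It is well defined on both state spaces, and $|g|\le|S_i-\hat S_i|$. Its Jacobian $Dg$ with respect to $\Theta_i$ is diagonal and equals $I+O(|S_i-\hat S_i|^2)$.

Let $n'=n$ for block-end estimation and $n'=i$ for real-time estimation. Given the messages and the target path, the density of $Z^{n'}$ is $\prod_{j\le n'}p(z_j|x_j,S_j)$. Each $x_j$ is a function of the messages and $z^{j-1}$.

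Fix the messages and $z^{n'}$. This fixes the inputs and the estimate. Apply the Gaussian identity

$$
\mathbb E[\xi^{\mathsf T}F]=\sum_j\sum_{a,a'}(\Phi_{j-i})_{aa'}\,\mathbb E[\partial_{j,a'}F_a]
$$

to $F=\chi^*g\prod_{j\le n'}p(z_j|x_j,S_j)$, and then integrate over the messages and echoes. Write $\psi_j=\psi(Z_j|X_j,S_j)$. These scores are square integrable by (7) and the cost constraint, which justifies the interchange. We obtain

$$
\mathbb E[\chi^*\operatorname{tr}(\Phi_0Dg)]=\mathbb E[g^{\mathsf T}\zeta],\qquad
\zeta=\chi^*\xi-\sum_j\Phi_{j-i}\nabla_j\chi^*-\chi^*\sum_{j\le n'}\Phi_{j-i}\psi_j . \tag{16}
$$

Given the whole target path, the $\psi_j$ are martingale differences with conditional covariances $J(X_j,S_j)$. This holds for every feedback encoder. Using (10), (14) and (15),

$$
\mathbb E|\zeta|^2\le r^2\pi_c\|\hat w\|_Q^2+\sum_{j\le n'}\mathbb E\big[(\chi^*)^2\operatorname{tr}\big(\Phi_{j-i}J(X_j,S_j)\Phi_{j-i}^{\mathsf T}\big)\big]+o(r^2).
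$$

For $j$ in the window, bound $(\chi^*)^2$ by $1\{S_j\in c\}$. Outside the window, use (7). Average over $i$, and use (14) to turn the sums into integrals. This gives

$$
\frac1{nr^2}\sum_i\mathbb E|\zeta|^2\le\pi_c\|\hat w\|_Q^2+\pi_c\int_{\mathcal I}\operatorname{tr}(\varphi_wJ_c^\infty\varphi_w^{\mathsf T})+C(1+B)\int_{|\tau|>\tau_0}|\varphi_w|^2+o(1). \tag{17}
$$

*Combining the cells.* At most one of the vectors $\zeta_c$ is nonzero, so

$$
\mathbb E|S_i-\hat S_i|^2\ge\mathbb E|g|^2\ge\sum_c\big(2\mathbb E[g^{\mathsf T}\zeta_c]-\mathbb E|\zeta_c|^2\big).
$$

By (14)–(16),

$$
\mathbb E[g^{\mathsf T}\zeta_c]=r^2\big(\mathbb E\chi_c(S)\operatorname{tr}\varphi_{w_c}(0)+o(1)\big)+O\big(r^2\,\mathbb E|S_i-\hat S_i|^2\big).
$$

Average over $i$, divide by $r^2$, insert (17) and let $N\to\infty$. Then let $\tau_0\to\infty$, and let each $\chi_c$ increase to the indicator of its cube. The result is

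$$
D\ge\sum_{c\ge1}\pi_c\underline\Psi(w_c,J_c^\infty).
$$

Lemma 1 now gives (13).

### 3) Completion

For large $N$ we have $\bar J_c+\eta I\succeq J_c^\infty$ in every cube. By (11), (13) and Lemma 2, the region $\mathcal{CD}$ contains a point with

$$
\mathbf R'\ge(1-\epsilon)\mathbf R-C\epsilon\mathbf 1,\qquad D'\le(1-\epsilon)^{-\gamma}D+\epsilon,\qquad B'\le B+C\epsilon .
$$

Letting $\epsilon\to0$ proves the converse. ∎

## Appendix E: Achievability Proof of Theorems 1 and 2

Apply Lemma 2 to a profile $P(S)$ that satisfies (3) or (5). Convexity and monotonicity give

$$
\sum_{c\ge1}\pi_c\Psi(\bar J_c+\eta I)\le\mathbb E\,\Psi(J(P(S),S)).
$$

It therefore suffices to approach the performance of a simple design. Fix such a design and $\epsilon\in(0,1/2)$. The receivers will not use the states.

### 1) Short codes

Fix a state $s_0$ in the closure of a bounded cell $c$. There are an integer $m$, independent finite random variables $U_1,\dots,U_K$, and an input block $x^m(U_1,\dots,U_K)$ with two properties. The block has average profile $P_c$, and at the constant state $s_0$,

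$$
I(U_k;Y_k^m)\ge m(R_{c,k}-\epsilon)\qquad\text{for all }k.
$$

For a finite channel, take i.i.d. inputs. For a Gaussian channel, take a long capacity-approaching code with second moment at most $P_c$. Subtract its mean, and add a deterministic sequence that supplies the missing second moment. These shifts do not change the mutual informations.

Using posterior probabilities at $s_0$, define the metrics

$$
q_k(u,y)=\epsilon+(1-\epsilon)\frac{\Pr(U_k=u\mid Y_k^m=y)}{\Pr(U_k=u)} .
$$

Each $\log q_k$ is bounded, and $\mathbb E\,q_k(U_k,y)=1$ for every $y$. At $s_0$, the mean of $\log q_k(U_k,Y_k^m)$ is at least $I(U_k;Y_k^m)+\log(1-\epsilon)$. By continuity in total variation,

$$
\mathbb E\log q_k(U_k,Y_k^m)\ge m(R_{c,k}-4\epsilon) \tag{18}
$$

whenever all $m$ states lie in some neighborhood of $s_0$.

By compactness, we may subdivide the cells, keeping null boundaries, so that one short code satisfies (18) throughout each cell. By concatenating codes and multiplying metrics, we may give all cells the same length $m$, a multiple of $p$ with $m\ge p/\epsilon$. In the remainder cell, send repeated pilots and use $q_k=1$.

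From now on, $U_k$ is the tuple of independent variables for all cells. The metric for cell $c$ is denoted by $q_{k,c}$.

### 2) Encoding

A *frame* consists of the pilot sequence and $m$ data symbols, and has length $M=m+p$. An *epoch* consists of $\ell=\lceil N^{2\beta/(2\beta+1)}\rceil$ frames.

For each message of user $k$, draw a codeword with one independent copy of $U_k$ per frame. In frame $j$, the transmitter forms a coarse estimate $T_j$ from the pilots of the preceding epoch. Let $c_j$ be the cell containing $T_j$. The transmitter applies the short code of that cell to the current codeword symbols. The first epoch is arbitrary.

To define $T_j$, collect the pilot echoes of each frame into a vector, using indicator vectors for a finite channel. Let $v(s)$ be the mean of this vector at a constant state $s$. The map $v$ is bi-Lipschitz. For Gaussian channels this is an assumption. For finite channels it holds because $v$ is an injective immersion of a compact manifold.

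Let $T_j$ minimize the distance from $v(T_j)$ to the average of these vectors over the preceding epoch. Given the target path, the vectors are independent and have bounded central moments. By (9), for every finite $a$ and every time $i$ in frame $j$,

$$
\|T_j\ominus S_i\|_a=O\big(\ell^{-1/2}+(\ell/N)^\beta\big)=O(\delta_N),\qquad \delta_N=N^{-\beta/(2\beta+1)} . \tag{19}
$$

Since $\beta>\gamma/2$ and $\gamma<1$,

$$
\delta_N^2=o(r),\qquad N^{-\beta}=o(r). \tag{20}
$$

The cell boundaries are null. Hence, with probability tending to one, all states in frame $j$ lie in the cell $c_j$. The cost per symbol is therefore at most $\sum_c\pi_cb(P_c)+C\epsilon+o(1)$.

### 3) Decoding

Put $\theta_k=(m/M)\big(\sum_c\pi_cR_{c,k}-5\epsilon\big)$. Receiver $k$ looks for the unique codeword $(u_j)$ such that

$$
\sum_j\log q_{k,c'_j}(u_j,y_{k,j})\ge n\theta_k
$$

for some cell sequence $(c_j')$ that is constant on each epoch. Here $y_{k,j}$ contains the data outputs of frame $j$.

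An incorrect codeword is independent of the outputs. By Markov's inequality and a union bound, it passes the test with probability at most $(L+1)^{n/(M\ell)}2^{-n\theta_k}$.

For the correct codeword, use $c_j'=c_j$. The sampled target is mixing, because it is Gaussian with a spectral density. All variables in an epoch are finite-window functions of this process and of independent i.i.d. randomness. The ergodic theorem therefore applies for fixed $N$. By (18) and (19), the mean metric per symbol exceeds $\theta_k$ when $N$ is large.

Thus all rates below $\theta_k-\log(L+1)/(M\ell)$ are achievable. If this number is not positive, user $k$ takes rate zero.

### 4) Estimation

We use the following expansions, which follow from Taylor's theorem in both channel classes. They are uniform in $s$, $s'$ and the finitely many inputs in use. If $Z$ is generated at state $s$, and $e$ is any representative of $s-s'$, then $\psi=\psi(Z|x,s')$ satisfies

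$$
\mathbb E\psi=J(x,s')e+O(|e|^2),\qquad
\mathbb E[\psi\psi^{\mathsf T}]=J(x,s')+O(|e|+|e|^2),\qquad
\|\psi\|_4=O(1+|e|). \tag{21}
$$

For frame $j$, define

$$
F_j=mJ(P_{c_j},T_j)+pJ(P_0,T_j)\succeq mJ_{c_j},\qquad
A_j=F_j^{-1}\sum_{i\in\text{frame }j}\psi(Z_i|X_i,T_j).
$$

For each cell, choose $\Gamma^c\in\mathcal K$ with $\overline\Psi(\Gamma^c,J_c)\le\Psi(J_c)+\epsilon$.

Consider any time $i$. Number its frame by $0$, and let that frame start at target time $0$. Put

$$
\Gamma_j^c=\int_{jM/N}^{(j+1)M/N}\Omega\,\Gamma^c(\Omega t)\,dt .
$$

Only $O(r^{-2})$ of these weights are nonzero. They sum to $I$, and $\sum_j|\Gamma_j^c|=O(1)$. By the Cauchy–Schwarz inequality,

$$
\sum_j\operatorname{tr}\big(\Gamma^c_jJ_c^{-1}(\Gamma_j^c)^{\mathsf T}\big)\le Mr^2\int\operatorname{tr}\big(\Gamma^cJ_c^{-1}(\Gamma^c)^{\mathsf T}\big). \tag{22}
$$

The estimate is

$$
\hat S_i=T_0+\sum_j\Gamma_j^{c_0}\big[(T_j\ominus T_0)+A_j\big]. \tag{23}
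$$

In the real-time case, only frames $j<0$ enter the sum. Near the two ends of the block, output zero. For fixed $N$, this affects a bounded number of symbols.

### 5) Distortion analysis

Let $\Theta_{[j]}=\Theta(jM/N)$. Let $\tilde T_j$ be a lift of $T_j$ to $\mathbb R^d$ that is closest to $\Theta_{[j]}$, and put $O_j=\tilde T_j+A_j$.

On $\mathbb R^d$, the estimate (23) equals $\sum_j\Gamma_j^{c_0}O_j$. On the torus, the same holds modulo $\mathbb Z^d$, provided that all $\tilde T_j$ in the window are within $1/4$ of $\tilde T_0$. By (9), (19) and a union bound with high moments, this condition fails with probability $o(r^2)$. The distortion on the torus is bounded, so the failure can be ignored.

Let $\mathcal F_j$ contain the whole target path and everything generated before frame $j$. Given $\mathcal F_j$, the codeword symbols of frame $j$ are fresh, and the expected sum of $J(X_i,T_j)$ over the frame is $F_j$. Equations (9) and (19)–(21) therefore give

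$$
O_j=\Theta_{[j]}+\rho_j+\Delta_j,\qquad \|\rho_j\|_4=O(\delta_N^2+N^{-\beta})=o(r).
$$

Here the $\Delta_j$ are martingale differences with bounded fourth moments, and

$$
\mathbb E[\Delta_j\Delta_j^{\mathsf T}\mid\mathcal F_j]=F_j^{-1}+o(1)\quad\text{in }L^1 .
$$

Using (9) to replace the samples of $\Theta$ by an integral, we get

$$
e^c:=\sum_j\Gamma_j^cO_j-\Theta_i=\xi^c+\sum_j\Gamma_j^c\Delta_j+o(r)\quad\text{in }L^4, \tag{24}
$$

where $\xi^c=\int\Omega\,\Gamma^c(\Omega t)\Theta(t)\,dt-\Theta(0)$.

The variable $\xi^c$ is Gaussian. Split its spectral integral at a large fixed frequency $\omega_0$. Below $\omega_0$, we have $|I-\hat\Gamma^c(\omega/\Omega)|=O(\Omega^{-\nu})=o(r)$. Above $\omega_0$, (1) and dominated convergence apply. Hence

$$
\mathbb E|\xi^c|^2=r^2\big(\|I-\hat\Gamma^c\|_Q^2+o(1)\big).
$$

The same split bounds the covariance of $\xi^c$ with $\Theta(0)$ by

$$
o(r)+Cr\Big(\int_{|\omega|>\omega_0}\operatorname{tr}f\Big)^{1/2}.
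$$

Since $\omega_0$ is arbitrary, this covariance is $o(r)$, and (10) applies.

By (22) and Burkholder's inequality, $\|e^c\|_4=O(r)$. In $\mathbb E[1\{c_0=c\}|e^c|^2]$, we may therefore replace the indicator by $1\{\Theta(0)\in c\}$ at a cost of $o(r^2)$. The new indicator depends only on the target path. The cross terms between $\xi^c$ and the $\Delta_j$, and those between distinct $\Delta_j$, then vanish.

Uniformly over the window, $\Pr(\Theta(0)\in c,\ c_j\ne c)\to0$. On the event $c_j=c$ we have $F_j^{-1}\preceq(mJ_c)^{-1}$, and $F_j^{-1}$ is always bounded. Combining these facts with (10), (22) and (24) gives

$$
\begin{aligned}
r^{-2}\,\mathbb E|S_i-\hat S_i|^2
&\le\sum_c\pi_c\Big[\|I-\hat\Gamma^c\|_Q^2+\frac Mm\int\operatorname{tr}\big(\Gamma^cJ_c^{-1}(\Gamma^c)^{\mathsf T}\big)\Big]+o(1)\\
&\le(1+\epsilon)\sum_c\pi_c\big(\Psi(J_c)+\epsilon\big)+o(1),
\end{aligned}
$$

uniformly in the position of $i$ within its epoch.

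Finally, fix a large $N$. By the ergodic theorem, the empirical distortion and cost converge in $L^1$ to their means as $n\to\infty$. Their conditional expectations given the codebooks therefore converge in probability. The conditional error probability also tends to zero in probability. Hence some deterministic sequence of codebooks meets all three requirements.

Letting $N\to\infty$ and then $\epsilon\to0$ completes the proof. ∎

## References

[1] M. Ahmadipour, M. Kobayashi, M. Wigger, and G. Caire, "An information-theoretic approach to joint sensing and communication," arXiv:2107.14264.

[2] M. Kobayashi, G. Caire, and G. Kramer, "Joint state sensing and communication: Optimal tradeoff for a memoryless case," arXiv:1805.05713.

[3] Y. Chen, T. Oechtering, M. Skoglund, and Y. Luo, "On general capacity-distortion formulas of integrated sensing and communication," arXiv:2310.11080.

[4] H. Nikbakht, M. Wigger, S. Shamai, and H. V. Poor, "A memory-based reinforcement learning approach to integrated sensing and communication," arXiv:2412.01077.

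[5] C. P. Lindstrom and M. R. Bloch, "Rate distortion approach to joint communication and sensing with Markov states: Open loop case," arXiv:2501.15652.

[6] M. Bakhshizadeh Mohajer, L. Barletta, A. Dytso, and G. Caire, "Fundamental limits of dynamic tracking and communication: A stationary policy formulation," arXiv:2609.36143.

[7] D. Seo, "Integrated communication and Bayesian estimation of fixed channel states," arXiv:2501.01632.

[8] G. Yılmaz, F. Lampel, H. Joudeh, and G. Caire, "Joint communication and parameter estimation in MIMO channels," arXiv:2509.26365.

[9] Y. Xiong, F. Liu, Y. Cui, W. Yuan, T. X. Han, and G. Caire, "On the fundamental tradeoff of integrated sensing and communications under Gaussian channels," arXiv:2204.06938.

[10] H. Hua, T. X. Han, and J. Xu, "MIMO integrated sensing and communication: CRB-rate tradeoff," arXiv:2209.12721.

[11] H. L. Van Trees, *Detection, Estimation, and Modulation Theory, Part I*. Wiley, 1968.

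[12] J. Picard, "Efficiency of the extended Kalman filter for nonlinear systems with small noise," *SIAM J. Appl. Math.*, vol. 51, 1991.

[13] S. Efromovich, "On nonparametric regression for IID observations in a general setting," *Ann. Statist.*, vol. 24, 1996.

[14] M. C. Yovits and J. L. Jackson, "Linear filter optimization with game theory considerations," *IRE Nat. Conv. Rec.*, part 4, 1955.

[15] H. Weingarten, Y. Steinberg, and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[16] S. Vishwanath, N. Jindal, and A. Goldsmith, "Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[17] O. Madani, S. Hanks, and A. Condon, "On the undecidability of probabilistic planning and related stochastic optimization problems," *Artif. Intell.*, vol. 147, 2003.

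[18] D. Elkouss and D. Pérez-García, "Memory effects can make the transmission capability of a communication channel uncomputable," arXiv:1601.06101.

[19] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, vol. 58, 2012.
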